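\documentclass{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcounter{minidef}[section]
\renewcommand{\theminidef}{\thesection.\arabic{minidef}}
\newcommand{\mdef}{\par\medskip\refstepcounter{minidef}\noindent{\bf [\theminidef]} }
\newcommand{\peq}[1]{{\bf [\ref{#1}]}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\Lh}{\mathsf{L}}
\newcommand{\Rh}{\mathsf{R}}
\newcommand{\trr}{\triangleright}
\newcommand{\un}{\backslash}
\newcommand{\ux}{\underline{x}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AUT}{\mathrm{AUT}}
\newcommand{\TRANS}{\mathrm{TRANS}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\WB}{\mathrm{WB}}
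\newcommand{\LB}{\mathrm{LB}}

\title{Loop braid group representations from 2-groups:\\ a short proof by conservation of charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We give a short proof of the theorem of Bullivant, Faria Martins and Martin that crossed modules give W-bikoids, and that W-bikoids give unitary representations of the loop braid group. A pair of loops crosses a third only through its total charge, and a crossing within the pair conserves that charge. The Yang--Baxter and welded relations then follow from one formula. The dependence on the background 2-holonomy is a conjugation, and the passage to representations is an action of the group of bisections of a groupoid. No finiteness assumption is needed.

\section{Introduction}

When two point-particles are exchanged in a finite group gauge theory, the flux of one is conjugated by the flux of the other. This is Bais' flux metamorphosis \cite{Bais}. Bullivant, Faria Martins and Martin \cite{BFM} proposed an analogous rule for loop-particles in (3+1)-dimensional higher gauge theory. Their main theorem says that the rule defines unitary representations of the loop braid group $\LB_n$. Our purpose is to prove that theorem more simply. The physical derivation of the rule \cite[\S2]{BFM} is conjectural, and plays no part here.

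\mdef\label{data}
A 2-group is presented by a {\em crossed module}. This consists of a group homomorphism $\partial\colon E\to G$ and a left action $\trr$ of $G$ on $E$ by automorphisms, obeying the first and second Peiffer relations:
\[
\partial(g\trr e)=g\,\partial(e)\,g^{-1},\qquad \partial(e)\trr f=efe^{-1}.
\]
Semidirect products such as $G\ltimes E$ have the multiplication $(g,e)(h,f)=(gh,\,e\,(g\trr f))$. Fix any $R\in E$, the background 2-holonomy. The set $T_R$ of {\em 2-fluxes} and the map $\Theta_R$ on it are:
\begin{equation}\label{TR}
T_R=\big\{(g,e)\in G\ltimes E\ \big|\ \partial(e)=\partial(R)\,g\,\partial(R)^{-1}g^{-1}\big\},
\qquad \Theta_R(g,e)=\big(g,\,R\,(g\trr R^{-1})\big).
\end{equation}
(In \cite{BFM} this set is called $T^2_R(\mathcal G)$, and its elements carry a constant middle entry $\partial(R)$.) Let $T_R$ act on $E$ through its $G$-component. An element $(t,m)\in T_R\ltimes E$ transforms a 2-flux $x$ by:
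\begin{equation}\label{gauge}
(t,m)\gtrdot x=\big(\partial(m)h,\ R\,m\,R^{-1}f\,m^{-1}\big),\quad\text{where } (h,f)=txt^{-1}.
\end{equation}
Write $\TRANS(T_R)$ for the action groupoid. The proposed rule $X^+_R$ attaches two {\em holonomy arrows} to each pair $x,y$ of 2-fluxes:
\begin{equation}\label{rule}
\Lh(x,y)=\Big(x\xrightarrow{(\Theta_R(y)^{-1},\,1)}x'\Big),\qquad
\Rh(x,y)=\Big(y\xrightarrow{(\Theta_R(x')\,x'^{-1},\,1)}y'\Big).
\end{equation}

\mdef
The consistency conditions for such a rule are the axioms of a {\em bikoid}, and of a welded bikoid or {\em W-bikoid} (Def.~\ref{bikoid}). The virtual and welded braid groups $\VB_n$ and $\WB_n\cong\LB_n$, with generators $S_i,V_i$, are recalled in \S\ref{braids}. The following statement collects the main results of \cite[\S\S5--6]{BFM}.

\begin{Theorem}[Bullivant, Faria Martins and Martin]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] Let $(\G,\Lh,\Rh)$ be a bikoid. On $n$-fold tensor products of representations of the groupoid algebra $\C(\G)$, let the generators act in the factors $i,i+1$ by:
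\begin{equation}\label{gens}
S_i\colon u\otimes v\mapsto\sum_{x,y\in\G_0}v.\Rh(x,y)\otimes u.\Lh(x,y),
\qquad V_i\colon u\otimes v\mapsto v\otimes u.
\end{equation}
This assigns to each $B\in\VB_n$ a well-defined isomorphism from $M_1\otimes\dots\otimes M_n$ to the same product with its factors permuted by $B$, compatibly with composition. The isomorphism is unitary if the representations $M_i$ are. If the bikoid is welded, it depends only on the image of $B$ in $\WB_n$.
\item[(b)] For every crossed module and every $R\in E$, the set $T_R$ is a group, \eqref{gauge} is an action, and \eqref{rule} is a W-bikoid $X^+_R$ on $\TRANS(T_R)$. Up to isomorphism, $X^+_R$ does not depend on $R$.
\end{enumerate}
In particular, each (unitary) representation $M$ of $\C(\TRANS(T_R))$ gives a (unitary) representation of $\LB_n$ on $M^{\otimes n}$.
\end{Theorem}

\mdef
The proof in \cite{BFM} has three computational parts. We replace each by one observation.

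First, the W-bikoid axioms are verified there by comparing four labelled three-strand diagrams, strand by strand, in a wreath product groupoid \cite[\S6.2.3]{BFM}. We compute only a product of two crossings, and find that it depends on the first two loops only through their total charge. Charges commute, which gives the welded relation. A crossing is equivariant and conserves the total charge, which gives the Yang--Baxter relation (Prop.~\ref{core}).

Second, the parameter $R$ is handled there by a sequence of lemmas proved in coordinates, followed by a transport of structure \cite[\S\S6.2.1, 6.2.2, 6.2.4]{BFM}. We observe that every occurrence of $R$ in \eqref{TR}--\eqref{rule} comes from conjugation by $R$ in the group $G\ltimes E$ (Lem.~\ref{conj}).

Third, invertibility, the Yang--Baxter equation and unitarity are proved there by separate expansions in tensor powers of $\C(\G)$ \cite[\S5.1]{BFM}. All three follow from the fact that bisections form a group which acts on every representation (Lem.~\ref{act}).

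The only result we import is the isomorphism $\WB_n\cong\LB_n$, which \cite{BFM} also imports. It is needed only for the last sentence of Thm.~\ref{main}.

\mdef
Several ingredients have earlier sources. Bisections that solve the Yang--Baxter equation go back to Weinstein and Xu \cite{WX}, and their linearisation in groupoid algebras is treated by Lu, Yan and Zhu \cite[\S6]{LYZ}. The third observation is an application of their point of view. On objects, the crossing of Prop.~\ref{core} is, up to conventions, the known solution attached to a factorised group \cite{WX,KR}. In the welded case it is the birack of Kauffman and Faria Martins \cite{KFM}.

Conservation of charge appears in \cite[\S4.5.1]{BFM} and \cite{DFM} as the invariance of a sphere enclosing two loops. There it serves to compute the action of $\LB_n$ on a second homotopy group, which accounts for the objects of the bikoid. Here it is used to prove the identities between holonomy arrows. The way we use it is modelled on Drinfeld's derivation of the Yang--Baxter equation from quasi-triangularity \cite[Thm.~VIII.2.4]{Kassel}.

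\subsubsection*{Structure of the paper}
Conventions are fixed in \S\ref{prelim}. In \S\ref{bis} we express bikoids as bisections and give the conservation argument. Part (a) of Thm.~\ref{main} is proved in \S\ref{reps}, and part (b) in \S\ref{proofb}. In \S\ref{fourier}, which the proof does not use, we show that for a finite crossed module the resulting representations come from the quantum double of an ordinary finite group.

\section{Preliminaries}\label{prelim}

\subsection{Groupoids and their representations}

\mdef
A groupoid $\G$ has object set $\G_0$. The composite of $\gamma\colon x\to y$ and $\gamma'\colon y\to z$ is written $\gamma\star\gamma'$. The {\em action groupoid} of a left group action has arrows $x\xrightarrow{g}g.x$, and an arrow labelled $g$ followed by one labelled $h$ has label $hg$. For a group $H$ acting on itself by conjugation, the action groupoid is written $\AUT(H)$.

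\mdef\label{modules}
The algebra $\C(\G)$ has the arrows as a basis. The product of two arrows is their composite when this exists, and zero otherwise. A {\em representation} is a right module $M$ with $M=\bigoplus_{x\in\G_0}M_x$, where $M_x=M.\id_x$. (For finite $\G_0$ this just says that the unit acts as the identity.) An arrow $x\to y$ maps $M_x$ bijectively to $M_y$ and kills the other summands.

An inner product makes $M$ {\em unitary} if $\langle u.\gamma,v\rangle=\langle u,v.\gamma^{-1}\rangle$ for all $u,v$ and all arrows $\gamma$. The $M_x$ are then mutually orthogonal, and the bijections $M_x\to M_y$ are isometries. A tensor product of $n$ (unitary) representations of $\C(\G)$ is a (unitary) representation of $\C(\G^n)=\C(\G)^{\otimes n}$.

\subsection{Virtual, welded and loop braid groups}\label{braids}

\mdef
The group $\VB_n$ has generators $S_i,V_i$, for $1\le i<n$. Generators whose indices differ by at least $2$ commute, and the remaining relations are:
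\begin{gather*}
V_i^2=1,\qquad V_iV_{i+1}V_i=V_{i+1}V_iV_{i+1},\\
V_iV_{i+1}S_i=S_{i+1}V_iV_{i+1},\qquad S_iS_{i+1}S_i=S_{i+1}S_iS_{i+1}.
\end{gather*}
The group $\WB_n$ is its quotient by the {\em welded relations} $V_iS_{i+1}S_i=S_{i+1}S_iV_{i+1}$. It is isomorphic to $\LB_n$, the mapping class group of $n$ unknotted, unlinked, oriented circles in the 3-disk \cite{BWC,Damiani}. Braids act on the right, so words are read from left to right.

\section{Bikoids and W-bikoids as bisections}\label{bis}

\subsection{The group of bisections}

\begin{Definition}
A {\em bisection} $p$ of a groupoid $\G$ is a choice of an arrow $p(x)\colon x\to x\cdot p$ for each object $x$, such that $x\mapsto x\cdot p$ is a bijection of $\G_0$. Bisections form a group, with:
\[
(pq)(x)=p(x)\star q(x\cdot p),\qquad p^{-1}(x\cdot p)=p(x)^{-1}.
\]
\end{Definition}

\begin{Lemma}\label{act}
The formula $v\cdot p=\sum_x v.p(x)$ is a linear right action of the group of bisections on any representation $M$ of $\C(\G)$. If $M$ is unitary, so is this action.
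\end{Lemma}

\begin{proof}
For $v\in M_x$ we have $v\cdot p=v.p(x)\in M_{x\cdot p}$. Hence $(v\cdot p)\cdot q=v\cdot(pq)$, and the identity bisection acts trivially. In the unitary case, $p$ permutes the orthogonal summands $M_x$ by isometries; see \peq{modules}.
\end{proof}

\subsection{The bikoid axioms}

\begin{Definition}[{\cite[\S4.4]{BFM}}]\label{bikoid}
A {\em bikoid} is a groupoid $\G$ with arrows $\Lh(x,y)\colon x\to x\un y$ and $\Rh(x,y)\colon y\to y/x$, for $x,y\in\G_0$, subject to two conditions. First, the maps
\begin{equation}\label{bij}
(x,y)\mapsto(x\un y,\,y/x),\qquad x\mapsto x\un y\ \ (y\text{ fixed}),\qquad y\mapsto y/x\ \ (x\text{ fixed})
\end{equation}
are bijections. Second, for all objects $x,y,z$:
\begin{equation}\label{long}
\begin{split}
\Lh(x,y)\star\Lh(x\un y,z)&=\Lh(x,z/y)\star\Lh\big(x\un(z/y),\,y\un z\big),\\
\Rh(x,y)\star\Lh\big(y/x,\,z/(x\un y)\big)&=\Lh(y,z)\star\Rh\big(x\un(z/y),\,y\un z\big),\\
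\Rh(x\un y,z)\star\Rh\big(y/x,\,z/(x\un y)\big)&=\Rh(y,z)\star\Rh(x,z/y).
\end{split}
\end{equation}
It is {\em welded} if in addition:
\begin{equation}\label{longW}
\begin{gathered}
\Lh(x,z)=\Lh(x,z/y),\qquad \Lh(y,z/x)=\Lh(y,z),\\
\Rh(x,z)\star\Rh(y,z/x)=\Rh(y,z)\star\Rh(x,z/y).
\end{gathered}
\end{equation}
\end{Definition}

\noindent
(The birack and welded birack identities for $\un$ and $/$, also listed in \cite{BFM}, follow by taking targets in \eqref{long} and \eqref{longW}.)

\mdef
The first bijection in \eqref{bij} says that $r=(\Lh,\Rh)$ is a bisection of $\G^2$. Let $r_{ij}$ be the bisection of $\G^n$ with $\Lh(x_i,x_j)$ in position $i$, with $\Rh(x_i,x_j)$ in position $j$, and with identities elsewhere. By the definition of the product of bisections, \eqref{long} and \eqref{longW} are the three components at $(x,y,z)$ of, respectively:
\begin{align}
r_{12}\,r_{13}\,r_{23}&=r_{23}\,r_{13}\,r_{12},\label{YB}\\
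r_{13}\,r_{23}&=r_{23}\,r_{13}.\label{W}
\end{align}
We use the axioms only in this form.

\subsection{Bikoids from semidirect products: conservation of charge}

\mdef\label{split}
Let $H$ be a group with a normal subgroup $A$ and a complementary subgroup $K$. Thus each $x\in H$ is uniquely $x=az$, with $a\in A$ and $z\in K$. Call $a$ the {\em charge} of $x$, and $z$ its {\em flux}.

An arrow of $\AUT(H)^n$ with a given source is determined by its label in $H^n$. So we may regard a bisection as a function $p\colon H^n\to H^n$, and then:
\[
\ux\cdot p=p(\ux)\,\ux\,p(\ux)^{-1},\qquad (pq)(\ux)=q(\ux\cdot p)\,p(\ux).
\]

\begin{Proposition}\label{core}
For $x=az$ and $y=bw$, where $a,b\in A$ and $z,w\in K$, put:
\[
r(x,y)=\big(w^{-1},\ w^{-1}a^{-1}w\big).
\]
This is a bikoid on $\AUT(H)$. It is welded if, and only if, $A$ is abelian.
\end{Proposition}

\begin{proof}
Put $a'=w^{-1}aw$. Since $wa'=aw$, the targets of the two arrows are:
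\[
x\un y=w^{-1}xw=a'\,(w^{-1}zw),\qquad y/x=a'^{-1}\,bw\,a'=(a'^{-1}ba)\,w.
\]
Given the targets, we can solve uniquely for $w$, then for $x$, then for $b$. The same formulas determine $x$ from $y$ and $x\un y$, and $y$ from $x$ and $y/x$. So the maps \eqref{bij} are bijections. We also see that the flux of the second entry is unchanged, and that the new charges $a'$ and $b'=a'^{-1}ba$ obey the {\em conservation law}:
\begin{equation}\label{cons}
a'b'=ba.
\end{equation}
Conjugation by $k\in K$ preserves both $A$ and $K$, so $r$ is {\em equivariant}:
\begin{equation}\label{equiv}
r(kxk^{-1},kyk^{-1})=(k,k)\,r(x,y)\,(k,k)^{-1}.
\end{equation}

Now let $\ux\in H^3$ have first entries $x,y$ and a third entry of flux $t$. For $d\in A$, put $c_d=(t^{-1},t^{-1},t^{-1}d^{-1}t)$. Neither $r_{13}$ nor $r_{23}$ changes $t$, so:
\begin{equation}\label{pair}
(r_{13}r_{23})(\ux)=(1,t^{-1},t^{-1}b^{-1}t)\,(t^{-1},1,t^{-1}a^{-1}t)=c_{ab},
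\end{equation}
and in the same way $(r_{23}r_{13})(\ux)=c_{ba}$. Hence \eqref{W} holds exactly when $A$ is abelian. Finally:
\[
(r_{12}r_{13}r_{23})(\ux)
\overset{\eqref{pair}}{=}c_{a'b'}\,r_{12}(\ux)
\overset{\eqref{cons}}{=}c_{ba}\,r_{12}(\ux)
\overset{\eqref{equiv}}{=}r_{12}\big(c_{ba}\,\ux\,c_{ba}^{-1}\big)\,c_{ba}
=(r_{23}r_{13}r_{12})(\ux),
\]
where \eqref{pair} is applied at $\ux\cdot r_{12}$, and \eqref{equiv} with $k=t^{-1}$. This is \eqref{YB}.
\end{proof}

\section{Representations of $\VB_n$ and $\WB_n$ from bikoids}\label{reps}

\begin{proof}[Proof of Thm.~\ref{main}(a)]
By Lem.~\ref{act} applied to $\G^n$, the $r_{ij}$ act invertibly on every $n$-fold tensor product of representations, and unitarily if the factors are unitary. These operators satisfy \eqref{YB}, and also \eqref{W} in the welded case.

Let $P_i$ exchange the factors $i$ and $i+1$. Then \eqref{gens} reads $S_i\mapsto r_{i,i+1}P_i$ and $V_i\mapsto P_i$. Both maps are invertible, and unitary in the unitary case. So each word in the generators and their inverses defines a map, and it remains to check the relations of \S\ref{braids} on an arbitrary tuple of factors.

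Operators on disjoint pairs of factors commute, and the $P_i$ satisfy the relations among the $V_i$. The other relations involve three consecutive factors, which we number $1,2,3$. Moving $P_i$ past $r_{jk}$ applies the transposition $(i\ \,i{+}1)$ to the indices $j,k$. With $P=P_1P_2P_1=P_2P_1P_2$, this gives:
\begin{align*}
V_1V_2S_1&\mapsto r_{23}\,P, & S_2V_1V_2&\mapsto r_{23}\,P,\\
S_1S_2S_1&\mapsto r_{12}r_{13}r_{23}\,P, & S_2S_1S_2&\mapsto r_{23}r_{13}r_{12}\,P,\\
V_1S_2S_1&\mapsto r_{13}r_{23}\,P, & S_2S_1V_2&\mapsto r_{23}r_{13}\,P.
\end{align*}
The two maps in the first row are equal. Those in the second agree by \eqref{YB}, and in the welded case those in the third agree by \eqref{W}.
\end{proof}

\section{W-bikoids from crossed modules}

\subsection{The background 2-holonomy acts by conjugation}\label{proofb}

\mdef\label{central}
Return to the data of \peq{data}. View $G$ and $E$ as subgroups of $G\ltimes E$, so that $(g,e)=eg$ and $geg^{-1}=g\trr e$. Put $A=\ker\partial$. It is $G$-stable by the first Peiffer relation, hence normal in $G\ltimes E$. For $a\in A$ and $e\in E$, the second Peiffer relation gives $aea^{-1}=\partial(a)\trr e=e$, and then $\partial(e)\trr a=eae^{-1}=a$. So $A$ commutes with both $E$ and $\partial(E)$. Define a homomorphism:
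\[
s\colon G\to G\ltimes E,\qquad s(g)=RgR^{-1}=\big(g,\,R\,(g\trr R^{-1})\big).
\]

\begin{Lemma}\label{conj}
The set $T_R$ is the subgroup $A\,s(G)=R\,(AG)\,R^{-1}$, in which $s(G)$ is a complement to $A$, and $\Theta_R(a\,s(g))=s(g)$. Formula \eqref{gauge} is an action, and can be written:
\begin{equation}\label{gauge2}
(t,m)\gtrdot x=s(\partial m)\,txt^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
The $E$-component of $s(g)$ has image $\partial(R)g\partial(R)^{-1}g^{-1}$ under $\partial$. So $(g,e)\in T_R$ exactly when $(g,e)\in A\,s(g)$, which gives the first sentence. Equation \eqref{gauge2} is the second Peiffer relation, applied to $R^{-1}f$:
\[
s(\partial m)\,(h,f)=R\;\partial(m)\,(R^{-1}f)\;h=R\;m(R^{-1}f)m^{-1}\;\partial(m)h .
\]
If $t=a\,s(g)$, then $t\,s(\partial m')\,t^{-1}=s(\partial(g\trr m'))$, by the first Peiffer relation and because $a$ commutes with $R$ and with $\partial(E)$. Hence $(t,m)\gtrdot\big((t',m')\gtrdot x\big)=\big(tt',\,m\,(g\trr m')\big)\gtrdot x$, and $\gtrdot$ is an action.
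\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(b)]
By \eqref{gauge2}, the arrows labelled $(t,1)$ form a copy of $\AUT(T_R)$ inside $\TRANS(T_R)$. It contains all the objects, and the arrows \eqref{rule}. Take $H=T_R$ and $K=s(G)$ in \peq{split}. For $x=az$ and $y=bw$ we have $\Theta_R(y)^{-1}=w^{-1}$, while $\Theta_R(x')\,x'^{-1}$ is the inverse of the charge $w^{-1}aw$ of $x'=w^{-1}xw$. So \eqref{rule} is the bikoid of Prop.~\ref{core}. It is welded, since $A$ is abelian by \peq{central}.

Conjugation by $R$ does not change $G$-components. By Lem.~\ref{conj}, the maps $x\mapsto RxR^{-1}$ and $(t,m)\mapsto(RtR^{-1},m)$ therefore define an isomorphism $\TRANS(T_1)\to\TRANS(T_R)$. It carries $\Theta_1$ to $\Theta_R$, and hence $X^+_1$ to $X^+_R$.
\end{proof}

\begin{Remark}
In the notation of \cite{BFM}, the welded case of Prop.~\ref{core} is $X^+_{gr}$, our $X^+_1$ is $X^+_{gr^*}$, and the last isomorphism is $\Phi_R$. The coordinate formulas of \cite[\S6.2.4]{BFM} can also be read off. For $x=(g,e)$ and $y=(h,f)$, the charge of $x$ is $a=R^{-1}e\,(g\trr R)$, and $a'=h^{-1}\trr a$. The holonomy arrows have labels $(s(h)^{-1},1)$ and $(a'^{-1},1)$, and targets $a'\,s(h^{-1}gh)$ and $(h,\,a'^{-1}fa)$.
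\end{Remark}

\subsection{Comparison with ordinary flux metamorphosis}\label{fourier}

The introduction of \cite{BFM} notes that no quasi-triangular Hopf algebra was available to model the representations obtained from $X^+_R$. Prop.~\ref{core} leads to one, by a Fourier transform in the charge. This transform is familiar from dualities between quantum doubles \cite{Naidu,HW}.

\mdef
A representation of $\C(\AUT(H))$ is the same as an $H$-graded space $M$ with a left $H$-action such that $hM_x=M_{hxh^{-1}}$. For finite $H$, it is a module over the quantum double of $H$. In \peq{split}, suppose that $A$ is finite abelian, with character group $\hat A$. Let $\hat H=\hat AK$ be the semidirect product in which $(k\chi k^{-1})(a)=\chi(k^{-1}ak)$.

\begin{Proposition}\label{dual}
The underlying space of each representation of $\C(\AUT(H))$ carries a representation of $\C(\AUT(\hat H))$, such that the bisection $r$ of Prop.~\ref{core} acts on tensor products by:
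\[
(u\otimes v)\cdot r=\eta^{-1}u\otimes v,\quad\text{for $v$ of degree }\eta\in\hat H .
\]
\end{Proposition}

\begin{proof}
Keep the action of $K$ on $M$, and let $\psi\in\hat A$ act on $M_{az}$ by the scalar $\psi(a)$. This is an action of $\hat H$, since $K$ conjugates charges. The space $\bigoplus_{b\in A}M_{bw}$ is $A$-stable. Give the degree $w\chi$ to its subspace on which $A$ acts by the character $\chi$.

An element $k\in K$ sends degree $w\chi$ to degree $(kwk^{-1})(k\chi k^{-1})$. An element $d\in A$ multiplies the charge in flux $w$ by $d\,(wdw^{-1})^{-1}$. So for $v$ of degree $w\chi$:
\[
d\psi v=\psi(wdw^{-1})\,\psi(d)^{-1}\,\chi(d)\;\psi v .
\]
Thus $\psi v$ has degree $w\,(w^{-1}\psi w)\,\chi\,\psi^{-1}=\psi\,(w\chi)\,\psi^{-1}$, as required. Finally, if $u$ has charge $a$, then $w^{-1}u$ has charge $a'=w^{-1}aw$, and:
\[
(u\otimes v)\cdot r=w^{-1}u\otimes a'^{-1}v=\chi(a')^{-1}\,w^{-1}u\otimes v=(w\chi)^{-1}u\otimes v.\qedhere
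\]
\end{proof}

\mdef
The formula in Prop.~\ref{dual} is Bais' rule for the group $\hat H$. For a finite crossed module, restrict a representation of $\C(\TRANS(T_R))$ to $\C(\AUT(T_R))$ and apply the proposition. It follows that every representation of $\LB_n$ obtained from $X^+_R$ is also obtained from a module over the quantum double of $G\ltimes\widehat{\ker\partial}$. In particular, the finite-dimensional ones are of group type in the sense of K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW}.

\end{document}
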